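\documentclass[12pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ent}{{\mathcal S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE Shape and rotation as classical properties\\[2mm] of a quantum body}

\vspace{1cm}

Claude. Autonomous unpublished manuscript

\vspace{1cm}

\begin{abstract}
The paper derives the rigid body of classical mechanics from a quantum model
of many atoms. H\'aj\'{\i}\v{c}ek and Tolar showed that one quantity, the
length, is sharp in the Gibbs state of a harmonic chain. Here the chain is
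replaced by a three-dimensional body with a free surface and with a local,
rotation-invariant, non-convex interaction. The Planck constant is fixed and
the temperature is arbitrary, zero included. First, the whole shape is proved
to be sharp. In any state, the mean square deviation from a single shape is
bounded by the excess of free energy and by a surface term. In the Gibbs state,
the relative dispersion of the lengths is at most of order
$\ell^{-1/2}\log\ell$, where $\ell$ is the number of atoms along an edge.
Second, a slowly spinning body is proved to follow Euler's equations of the
free top. This is obtained from the Schr\"odinger equation of all its atoms,
with an error bound and without any ergodic hypothesis.
\end{abstract}
\end{center}
\end{titlepage}

\section{Introduction}
A solid body has a definite shape and moves as a whole, although it consists of
quantum particles in thermal motion. H\'aj\'{\i}\v{c}ek and Tolar \cite{HT}
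proposed to understand such classical properties as {\em intrinsic} properties
of quantum systems: average values that are fixed by the structure and the
preparation, and whose dispersions are negligible. They supported the proposal
by one example. In the Gibbs state of a free harmonic chain of $N$ particles,
the length has a relative dispersion of order $N^{-1/2}$. The other geometrical
properties and the classicality of the bulk motion were left open.

The present paper treats both questions for an interacting body in three
dimensions. We begin by explaining why this problem differs from that of the
chain and what is known about it. Then we describe the model and state two
theorems, one on the shape and one on the rotation. They are proved in the
Appendix. The published results that are used are stated there.

\section{Rigidity}
The {\em shape} of a body is its configuration up to translations and
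rotations. We call the body {\em rigid} in a class of states if the shape,
measured relative to the size, has the same sharp value in all of them when the
number of atoms is large.

On a line, there are no rotations and a quadratic potential can fix a shape. In
space, the potential must be invariant under rotations. If it were also convex,
then averaging over the rotations would show that it is minimal when all atoms
sit at one point. Hence a free body in space needs a non-convex potential.
Neither the normal modes of \cite{HT} nor the inequalities for convex
potentials \cite{BL} apply to it directly. Moreover, different parts of the
body can be turned differently, and no boundary condition holds them in line.

Let us recall the closest work. The model of \cite{HT} was later supplemented
by a fuzzy motion of the centre of mass \cite{H1,H2}, but the body remained a
harmonic chain. Rotation-invariant lattices have been studied in classical
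statistical mechanics. Heydenreich, Merkl and Rolles \cite{HMR} and Aumann
\cite{Aumann} proved orientational order by means of the geometric rigidity
estimate \cite{FJM}, which we shall also use. Their models allow defects. Their
bounds become small with the temperature, and not with growing size. Koteck\'y
and Luckhaus \cite{KL} proved a large deviation principle for very general
potentials, which does not decide whether the preferred shape is unique. Adams,
Buchholz, Koteck\'y and M\"uller \cite{ABKM} proved strict convexity of the
free energy for small strains by the renormalization group. Their class of
potentials is wider than ours, but the result concerns classical periodic
systems at low temperature.

As for the rotation, Euler's equations are usually obtained by starting from a
rigid rotor \cite{BR} or by closure assumptions on the particle dynamics (see
the discussion in \cite{free}). The derivation of fluid dynamics from quantum
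mechanics \cite{NY} also needs assumptions on the dynamics. We know of no
earlier proof, for a free quantum body with fixed rotation-invariant
interactions, either of rigidity or of the motion of the top.

\section{The intrinsic properties of a body in space}
The first intrinsic property is the structure. Let
$\Omega=\prod_{a=1}^3(0,\ell_a)$ be a box with integer edges
$\ell\le\ell_a\le A\ell$, where $\ell\ge3$ and $A$ is fixed. The $N$ integer
points $i$ of its closure form a set $\Lambda$ and label atoms of mass $\mu$,
with positions $x_i\in{\mathbb R}^3$ and momenta $p_i$.

We divide every unit cell into six tetrahedra in the standard way. Each is
spanned by a path from the lowest to the highest corner that makes the unit
steps $e_1,e_2,e_3$ in some order. Let $y:\Omega\to{\mathbb R}^3$ be the
piecewise affine map with $y(i)=x_i$. On a tetrahedron, the columns of
$\nabla y$ are the three bond vectors of its path. The Hamiltonian is
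\begin{equation}\label{H}
H=\sum_i\frac{p_i^2}{2\mu}
+\int_\Omega\bigl[W_0(\nabla y)-\lambda\det\nabla y\bigr],
\qquad W_0(F)=\sum_{a=1}^3V(Fe_a).
\end{equation}
Thus, every tetrahedron carries three springs and an energy proportional to its
oriented volume, which keeps the atoms apart. We assume that $V$ is a radial
function with $V(0)=0$ and that, with some positive constants,
\begin{equation}\label{V}
V(z)-\frac{\kappa^2}{2}|z|^2\ \text{ is convex},\qquad
c|z|^4-C\le V(z)\le C(1+|z|^4).
\end{equation}
The main example is the quartic spring
\begin{equation}\label{quartic}
V(z)=\frac{\kappa^2}{2}|z|^2+\frac{\alpha}{4}|z|^4,\qquad\alpha>0.
\end{equation}
For this spring and $\lambda^2>9\kappa^2\alpha/2$, Hadamard's inequality shows
that the energy of a tetrahedron is minimal exactly when $\nabla y$ is a
certain fixed multiple of a rotation.

The model is a direct extension of the chain of \cite{HT}, whose potential can
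be written as
$$
\frac{\kappa^2}{2}\sum_n(x_n-x_{n-1}-\xi)^2
=\frac{\kappa^2}{2}\sum_n(x_n-x_{n-1})^2-\kappa^2\xi\,(x_N-x_1)+\text{const}.
$$
This, too, consists of convex springs and of a multiple of the volume. The
splitting into a convex part and a determinant is well known in elasticity
\cite{Ball} and has been used for lattices in \cite{FT,CDKM,ABKM}.

We separate the free motion of the centre of mass, so that $\sum_ix_i=0$, and
consider states $\rho$ of finite energy. Units are fixed once and for all, with
$k_B=1$. For a temperature $T\ge0$, let
$$
\F(\rho)=\av{H}-T\Ent(\rho),
$$
where $\Ent$ is the von Neumann entropy. The minimum $\F_0$ is attained by the
Gibbs state, which for $T=0$ means the ground state. We define $\varepsilon$ by
\begin{equation}\label{eps}
\varepsilon^2=\frac{\F(\rho)-\F_0}{N}+\frac{(\log\ell)^2}{\ell}.
\end{equation}

Let $q_i=\xi(i-i_0)$ be the perfect lattice with spacing $\xi$, where $i_0$ is
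the centre of $\Omega$. The relative deviation from this shape is
$$
\delta(x)=\min_{R\in SO(3)}\|x-Rq\|,\qquad
\|x\|^2=\frac1{N\ell^2}\sum_i|x_i|^2 .
$$
The three lengths of the body are defined as in \cite{HT}, with faces in place
of end points: $L_a$ is the distance between the averages of $y$ over the two
faces of $\Omega$ that are normal to $e_a$.

\begin{thm}\label{shape}
For every $T\ge0$ there is a finite $\lambda_c(T)$ such that the following
holds for Lebesgue almost every $\lambda>\lambda_c(T)$. There are numbers
$\xi>0$ and $C$, independent of the size of the body, such that in every state
\begin{equation}\label{main}
\av{\delta^2}+\frac1{\ell^2}\sum_{a=1}^3\av{(L_a-\xi\ell_a)^2}
\le C\varepsilon^2 .
\end{equation}
If $\varepsilon\le1$, then also
\begin{equation}\label{alldist}
\Bigl\langle\max_{i,j}\bigl(|x_i-x_j|-\xi|i-j|\bigr)^2\Bigr\rangle
\le C\ell^2\varepsilon^{2/7}.
\end{equation}
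For the springs \eqref{quartic} there are no exceptional large couplings: given
$T_0$, there is $\lambda_0$ such that the conclusion holds for every
$\lambda\ge\lambda_0$ and every $T\in[0,T_0]$.
\end{thm}

The threshold has a physical meaning. The spacing $\xi$ minimizes a
thermodynamic free energy, and for $\lambda\le\lambda_c(T)$ the minimum lies at
zero spacing. Thus, the theorem covers almost all couplings at which the
preferred size is positive.

In the Gibbs state, we obtain
\begin{equation}\label{gibbs}
\frac{\Delta L_a}{\av{L_a}}\le C\,\frac{\log\ell}{\sqrt\ell}.
\end{equation}
Up to the logarithm, this is the law of \cite{HT} with the number of atoms
along an edge in place of the number of atoms in the chain. By
\eqref{alldist}, all interatomic distances are simultaneously sharp on the
scale of the body.

Equilibrium is not needed. Every state whose free energy exceeds the minimum by
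$o(N)$ has the same sharp shape, and keeps it for all times, because $\F(\rho)$
is conserved. A superposition or a mixture of macroscopically different shapes,
with weights that stay positive, costs free energy proportional to $N$.

\section{Classical properties and the bulk motion}
The orientation is not fixed by the structure. It must be prepared, and we have
to ask whether it then remains sharp and obeys a classical law. Let
$I=\mu\sum_i(|q_i|^2\one-q_i\otimes q_i)$ be the tensor of inertia of the shape
$q$. The classical free top with angular momentum $J_0$ moves according to
\begin{equation}\label{euler}
\dot R=(RI^{-1}R^{T}J_0)\times R,
\end{equation}
where the vector product acts on each column. Equivalently, the angular
momentum $R^TJ_0$ in the body frame satisfies Euler's equations and determines
the angular velocity. Let $J=\sum_ix_i\times p_i$ be the quantum angular
momentum and $\Delta J=\av{|J-J_0|^2}^{1/2}$.

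\begin{thm}\label{top}
Let $\lambda$ and $T$ be as in Theorem \ref{shape}, let $R(t)$ solve
\eqref{euler}, and put $\omega_0=|J_0|/(N\ell^2)$. For every initial state and
all $t\ge0$, the Schr\"odinger evolution satisfies
\begin{equation}\label{motion}
\av{\|x-R(t)q\|}_t\le Ce^{C\omega_0t}
\left[\av{\|x-R(0)q\|}_0+\varepsilon
+t\left(\frac{\Delta J}{N\ell^2}+\frac{\varepsilon^2}{\ell}\right)\right].
\end{equation}
For every $R(0)$ and every $J_0$ with $|J_0|=N\ell\nu$ and
$\ell^{-1/3}\le\nu\le1$, there is an initial state for which
\begin{equation}\label{motion2}
\av{\|x-R(t)q\|}_t\le C\nu\,e^{C\nu t/\ell}.
\end{equation}
\end{thm}

Here $\nu$ is the order of the speed of the surface, and one revolution takes a
time of order $\ell/\nu$. Hence the error after any fixed number of revolutions
vanishes with $\nu$. For $\nu=\ell^{-1/3}$, it vanishes over a number of
revolutions proportional to $\log\ell$. The rotational energy is then a
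vanishing fraction of the thermal and zero-point energy. Nevertheless, the
internal motion does not disturb the rotation. The reason is that the
probability current is bounded by the excess of {\em free} energy, in which the
heat does not appear. The use of this excess as a conserved measure of distance
is borrowed from the relative entropy method \cite{Yau}.

In summary, the geometry of a rigid body and its free mechanics both follow
from the Hamiltonian \eqref{H}. The result has limits. As in \cite{HT}, the
atoms keep their neighbours, so that melting and fracture are excluded. The
proof uses the special form of the non-convex term. We do not claim that the
rate in \eqref{gibbs} is optimal. Finally, superpositions of different
orientations remain possible, and the problem of quantum measurement is not
solved here.

\appendix
\section{Quantum model of rigid body}
We first study the springs alone, which form a convex system, and find their
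free energy $\sigma(F)$ under a homogeneous deformation $F$. The minima of
$\sigma-\lambda\det$ give the lattice spacing. Next, we cover the body by
blocks that grow with the distance from the surface. The volume term depends
only on the surface atoms, and this allows us to express it through the block
variables. Geometric rigidity then aligns the blocks.

\subsection{The free energy}
The letters $c$ and $C$ denote positive constants that never depend on sizes or
states. We fix $T_0$ and let $T\in[0,T_0]$. Constants that concern the springs
alone are uniform in $T$. A bond $b=(i,i+e_a)$ has the direction $e_b=e_a$ and
the vector $x_b=x_{i+e_a}-x_i$. We write $S:F=\operatorname{tr}S^TF$.

For a finite set $Q$ of atoms, let $K_Q$ be the kinetic energy relative to the
centre of mass $X_Q$. For a translation-invariant potential $u$ of at most
quartic growth, we put
$$
\F_Q[u]=-T\log\operatorname{Tr}e^{-(K_Q+u)/T}.
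$$
The Friedrichs extension is meant, and for $T=0$ the bottom of the spectrum.
For a state $\varrho$ of the atoms that includes their centre of mass, with
reduced states $\varrho_Q$, we write
$$
\K_Q=\sum_{i\in Q}\frac{\av{p_i^2}}{2\mu}-T\Ent(\varrho_Q).
$$
A state of the relative motion is always completed to such a state by a fixed
pure packet for the centre of mass, supported in the unit ball. All our states
have finite kinetic energy and finite fourth moments of the positions, so that
all entropies are finite. We need five facts.

(i) If $n\ge2$, $|Q|\le n$ and $\av{|X_Q|^2}\le n$, then
\begin{equation}\label{var}
\K_Q+\av{u}\ge\F_Q[u]-C\log n .
\end{equation}
This is the Gibbs variational principle for the potential $u+|X_Q|^2/n$,
because an oscillator has the free energy
$T\log(2\sinh(\hbar\omega/2T))\ge T\log(\hbar\omega/T)$. For a single atom, it
gives $\K_{\{i\}}\ge-C\log n$. The same oscillator bound yields, for a box or a
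torus,
\begin{equation}\label{harm}
\F_Q\Bigl[c\sum_b|x_b|^2\Bigr]\ge-C|Q|,
\end{equation}
since the product of the non-zero eigenvalues of a graph Laplacian is a
positive integer.

(ii) If the weights $w_B\ge0$ of subsets $B\subset Q$ satisfy
$\sum_{B\ni i}w_B=1$ for all $i\in Q$, then
\begin{equation}\label{shearer}
\K_Q\ge\sum_Bw_B\K_B .
\end{equation}
This is the quantum form of Shearer's inequality. To obtain it, order the
atoms. By strong subadditivity \cite{LR}, $\Ent(\varrho_B)$ is at least the sum
over $i\in B$ of the entropy of $i$ conditioned on all earlier atoms of $Q$.
The weighted sum of these bounds is $\Ent(\varrho_Q)$.

(iii) The Trotter formula \cite{Simon} expresses the partition function and the
Gibbs distribution of positions as limits of integrals over closed polygonal
paths. For convex $u$, the integrands are log-concave. This has three standard
consequences, which extend to $T=0$ by taking the limit.
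\begin{itemize}
\item If $u$ is jointly convex in the positions and in some parameters, then
$\F_Q[u]$ is convex in the parameters (Pr\'ekopa's theorem \cite{Prekopa}).
\item If $u-\frac{\kappa^2}2\sum_b|x_b|^2$ is convex, then the central fourth
moment of a linear function of the relative positions is at most its value for
the potential $\frac{\kappa^2}2\sum_b|x_b|^2$ (\cite{BL}, Theorem 5.1).
\item For $V$ as in \eqref{quartic} and $u=\sum_b[V(x_b)-t\,e_b\cdot x_b]$,
\begin{equation}\label{BLvar}
-\frac{d^2}{dt^2}\F_Q[u]\le\sum_b\av{e_b\cdot V''(x_b)^{-1}e_b}.
\end{equation}
Indeed, under a density $e^{-\Psi}$ the variance of $g$ is at most the average
of $\nabla g\cdot(\Psi'')^{-1}\nabla g$ (\cite{BL}, Theorem 4.1). One drops the
kinetic part of $\Psi''$ and applies the Cauchy--Schwarz inequality to the sum
over bonds and times.
\end{itemize}

(iv) Let $\W=\xi\,SO(3)$ with $\xi>0$, and let $1<s<\infty$. For a Lipschitz
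map $\tilde y$ on $\Omega$, let $\bar F$ be a point of $\W$ nearest to the mean
of $\nabla\tilde y$. Then
\begin{equation}\label{FJM}
\|\nabla\tilde y-\bar F\|_{s}\le C\,\|\dist(\nabla\tilde y,\W)\|_{s},
\end{equation}
where $\|\cdot\|_s$ is the norm of $L^s(\Omega)$ and $C$ depends only on $s$
and $A$. With some point of $\W$ in place of $\bar F$, this is Theorem 3.1 of
\cite{FJM} and its extension to $s\ne2$ in \cite{CS}. That point is close to
the mean, so our choice only changes the constant.

(v) Adding a smooth bounded vector potential to a Schr\"odinger operator does
not lower its free energy (the diamagnetic inequality \cite{Simon}).

\subsection{The homogeneous deformations}
A box or a discrete torus has {\em size} $r\ge3$ if the numbers of atoms along
its edges lie between $r$ and a fixed multiple of $r$. For a torus $\TT$ with a
deformation $F$ and for a free box $Q$ under a stress $S$, we define
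$$
\sigma_\TT(F)=\frac1{|\TT|}\F_\TT\Bigl[\sum_bV(x_b+Fe_b)\Bigr],\qquad
\varphi_Q(S)=\frac1{|Q|}\F_Q\Bigl[\sum_b\bigl(V(x_b)-Se_b\cdot x_b\bigr)\Bigr].
$$
For classical scalar fields, such quantities and their rates of convergence are
studied in \cite{FS,Dario,AD}. We need the quantum version with an error of the
order of the surface.

\begin{lem}\label{limit}
There is a function $\sigma$ such that $\sigma(F)-\frac{\kappa^2}2|F|^2$ is
convex,
\begin{equation}\label{growth}
c|F|^4-C\le\sigma(F)\le W_0(F)+C(1+|F|^3),
\end{equation}
and $\sigma(RFP)=\sigma(F)$ for all $R\in O(3)$ and all signed permutation
matrices $P$. With $\varphi(S)=\min_F[\sigma(F)-S:F]$, we have for tori and
boxes of size $r$
\begin{equation}\label{rate}
|\sigma_\TT(F)-\sigma(F)|\le\frac Cr(1+|F|^4),\qquad
|\varphi_Q(S)-\varphi(S)|\le\frac Cr(1+|S|^{4/3}).
\end{equation}
\end{lem}

\pf On a torus, the vectors $x_b$ of each direction sum to zero. Hence
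$\sum_b|x_b+Fe_b|^2=\sum_b|x_b|^2+|\TT||F|^2$, and (iii) shows that
$\sigma_\TT-\frac{\kappa^2}2|F|^2$ is convex. The bounds \eqref{growth} hold
for $\sigma_\TT$. The lower one follows from Jensen's inequality and
\eqref{harm}. For the upper one, use a product of packets in \eqref{var}. Here
and below we use that a convex function of quartic growth has subgradients of
at most cubic growth.

Put $\varphi_\TT(S)=\min_F[\sigma_\TT(F)-S:F]$. Let $\TT$ be tiled by copies of
a box $Q$ of size $r$, with $|\TT|\le Cr^6$. We claim that
\begin{equation}\label{tile}
|\varphi_\TT(S)-\varphi_Q(S)|\le\frac Cr(1+|S|^{4/3}).
\end{equation}
The bonds of $\TT$ that are not bonds of a tile will be called seams. There are
at most $C|\TT|/r$ of them.

To glue the tiles, we give every bond an arbitrary offset $d_b\in{\mathbb R}^3$
and consider
$$
{\mathcal G}(d)=\F_\TT\Bigl[\sum_b\bigl(V(x_b+d_b)-Se_b\cdot(x_b+d_b)\bigr)\Bigr].
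$$
This function is convex and invariant under translations of the torus. The
average of $d$ over the translations has the form $Fe_b$. Therefore
${\mathcal G}(d)\ge|\TT|\varphi_\TT(S)$ for every $d$.

As a trial state, take the product of the completed Gibbs states of the tiles
under the stress $S$. Choose $d_b=0$ inside the tiles and $d_b=-\av{x_b}$ on
the seams. The normalized modes of the harmonic box are bounded by $Cr^{-3/2}$.
They are labelled by integer vectors $n$ with $|n|\le Cr$, and
$\omega_n\ge c|n|/r$. Thus, the harmonic variance of $x_i-X_Q$ is at most
$$
\frac{C}{r^3}\sum_{n\ne0}\left(\frac{T}{\omega_n^2}+\frac{\hbar}{\omega_n}\right)\le C .
$$
By (iii), the vector $x_b+d_b$ on a seam has a bounded fourth moment, uniformly
in $S$, and its mean is zero. So each seam contributes at most $C$, and
\eqref{var} gives ${\mathcal G}(d)\le|\TT|(\varphi_Q(S)+C/r)$.

To cut the torus, take $F$ that attains $\varphi_\TT(S)$, so that
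$|F|\le C(1+|S|^{1/3})$, and take the corresponding Gibbs state. By
\eqref{harm} and \eqref{growth}, it has
$\sum_b\av{|x_b|^2}\le C|\TT|(1+|F|^4)$. Hence \eqref{var} applies to each tile
with $\log n\le C\log(r+|S|)$, after the shift $x_i\mapsto x_i+Fi$ within the
tile. On the seams, use $V(z)-Se_b\cdot z\ge-C(1+|S|^{4/3})$. Adding these
bounds with the help of \eqref{shearer} gives the other half of \eqref{tile}.

Cubes with edges $2^k$ and $2^{k+1}$ tile a common torus of size $2^{k+1}$. So
$\varphi_Q$ converges along these cubes to a concave function $\varphi$, with
the stated rate. Any box of size $r$ and such a cube of comparable size tile a
common torus with at most $Cr^6$ sites, and any torus is tiled by one box.
Thus, the rate holds for all $\varphi_Q$ and all $\varphi_\TT$.

Define $\sigma(F)=\max_S[\varphi(S)+S:F]$. The same relation connects
$\sigma_\TT$ with $\varphi_\TT$. Both maxima are attained for
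$|S|\le C(1+|F|^3)$, because $\varphi_\TT$ and $\varphi$ are at most
$C-c|S|^{4/3}$. This proves \eqref{rate}. The other properties of $\sigma$ are
inherited from cubic tori. \eop

\subsection{The lattice spacing}
Put
$$
f(s)=\sigma(s\one),\qquad w=\min_{s\ge0}[f(s)-\lambda s^3],\qquad
\lambda_c=\inf_{s>0}\frac{f(s)-f(0)}{s^3}.
$$
Then $0\le\lambda_c<\infty$, and $s=0$ is a minimum exactly if
$\lambda\le\lambda_c$.

\begin{lem}\label{well}
For almost every $\lambda>\lambda_c$ there are $\xi>0$ and $c>0$ such that,
with $\W=\xi\,SO(3)$,
\begin{equation}\label{coerc}
\sigma(F)-\lambda\det F\ge w+c\dist^2(F,\W),
\end{equation}
with equality on $\W$. For the springs \eqref{quartic}, this holds for all
$\lambda\ge\lambda_0(T_0)$.
\end{lem}

\pf It is enough to find a minimum point $\xi>0$ with
\begin{equation}\label{scalar}
f(s)-\lambda s^3\ge w+c(s-\xi)^2\qquad(s\ge0).
\end{equation}
Indeed, let $\det F\ge0$ and write $F=RU$ with $R\in SO(3)$ and $U\ge0$. Put
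$s=\frac13\operatorname{tr}U$, so that $\det F\le s^3$. The average of $PUP^T$
over the signed permutations is $s\one$. Lemma \ref{limit} therefore gives
$\sigma(F)\ge f(s)+\frac{\kappa^2}2|U-s\one|^2$, and \eqref{coerc} follows. If
$\det F<0$, the left side of \eqref{coerc} is at least
$f(0)+\frac{\kappa^2}2|F|^2$, and $f(0)>w$.

As a function of $\lambda$, $w$ is concave, and so it has a second-order
expansion at almost every point. At such a point, with $v=-w'(\lambda)$, we
have for all small $\tau$
$$
f(s)-\lambda s^3\ge w(\lambda+\tau)+\tau s^3\ge w(\lambda)+\tau(s^3-v)-C\tau^2 .
$$
The choice of $\tau$ gives the lower bound $w+c\min\{1,(s^3-v)^2\}$. Hence the
minimum point $\xi$ is unique and $\xi^3=v$. It is positive if
$\lambda>\lambda_c$. Now \eqref{scalar} follows from
$|s^3-\xi^3|\ge\xi^2|s-\xi|$ and from the quartic growth of $f$.

Let us turn to the springs \eqref{quartic}. Put $h(t)=-\varphi(t\one)$ and
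$s(t)=h'(t)/3$. The function $s(t)$ is non-decreasing, and it is Lipschitz by
the uniform convexity of $\sigma$. Averaging $S$ over the signed permutations
shows that $f(s)=\max_t[3st-h(t)]$. So $3t$ is a subgradient of $f$ at $s$
exactly if $s=s(t)$.

For large $t$, let $\zeta>0$ solve $\kappa^2\zeta+\alpha\zeta^3=t$. Up to a
constant, $V(z)-t\,e_b\cdot z$ equals
$$
V_b(z)=\frac\alpha4(|z|^2-\zeta^2)^2+\frac{\kappa^2+\alpha\zeta^2}2|z-\zeta e_b|^2 .
$$
Packets of width $\zeta^{-1/2}$ on a lattice of spacing $\zeta$ show that
$\F_Q[\sum V_b]\le C\zeta|Q|$. On the other hand, \eqref{harm} gives in the
Gibbs state
$$
\F_Q\Bigl[\sum V_b\Bigr]\ge\frac12\sum\av{V_b}+\F_Q\Bigl[\frac12\sum V_b\Bigr]
\ge\frac12\sum\av{V_b}-C|Q| .
$$
Hence the mean of $\av{|x_b-\zeta e_b|^2}$ over the bonds is at most $C/\zeta$,
and the mean probability of $|x_b-\zeta e_b|>\zeta^{3/4}$ is at most
$C\zeta^{-5/2}$. Outside this event,
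$e_b\cdot V''(x_b)^{-1}e_b=(1+o(1))/(3\alpha\zeta^2)$, and everywhere it is at
most $\kappa^{-2}$. We use \eqref{BLvar} and let $Q$ grow. The result is
$$
s(t)=\zeta+O(1),\qquad s'(t)\le\frac{1+o(1)}{3\alpha\zeta^2}
=\Bigl(\frac13+o(1)\Bigr)\frac{s(t)}t
$$
for almost all $t$ as $t\to\infty$, uniformly in $T\le T_0$. Thus,
$t/s(t)^{5/2}$ is non-decreasing for $t\ge t_1$, with some $t_1$ independent of
$T$. Put $s_1=s(t_1)>0$.

For large $\lambda$, \eqref{growth} implies $w\le-c\lambda^4$. Therefore
$f(s)-\lambda s^3\ge w+1$ on $[0,s_1]$, and a minimum point satisfies
$\xi>s_1$. There, $3\lambda\xi^2$ is a subgradient of $f$. The monotonicity
yields $f'(s)\ge3\lambda s^2\sqrt{s/\xi}$ for almost all $s>\xi$, and the
opposite inequality for $s_1<s<\xi$. Integration gives \eqref{scalar}. \eop

From now on, $\lambda$ and $T$ are fixed so that \eqref{coerc} holds, and the
constants may depend on them. We shall need a version of \eqref{coerc} for
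mixtures. Let $\theta_k\ge0$, $\sum_k\theta_k=1$ and $G=\sum_k\theta_kF_k$, and
let $G'$ be a point of $\W$ nearest to $G$. Then
\begin{equation}\label{mix}
\Pi:=\sum_k\theta_k\sigma(F_k)-\lambda\det G-w
\ge c\sum_k\theta_k\bigl(|F_k-G'|^2+|F_k-G'|^4\bigr).
\end{equation}
If $|G|$ exceeds a large constant, this follows from \eqref{growth} and
$\sum_k\theta_k|F_k|^4\ge|G|^4$. Otherwise, take a subgradient $S$ of $\sigma$
at $G$ and write
$$
\Pi=[\sigma(G)-\lambda\det G-w]+\sum_k\theta_k[\sigma(F_k)-\sigma(G)-S:(F_k-G)].
$$
The first bracket controls $|G-G'|^2$, and also $|G-G'|^4$ because $G$ is
bounded. Each of the other brackets is at least $\frac{\kappa^2}2|F_k-G|^2$ and
at least $c|F_k|^4-C$. So it controls $|F_k-G|^4$ as well, which proves
\eqref{mix}.

\subsection{The blocks}
The mean deformation of a block is an operator. The next lemma shows that the
block pays the free energy $\sigma$ for each of its values, and not only for
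its average. Let $Q$ be a cube with $r-1$ atoms along an edge, and put
$F_Q=r^{-3}\sum_{b\subset Q}x_b\otimes e_b$.

\begin{lem}\label{block}
There is a constant $C_1\ge4$ such that, for $r>C_1$,
$$
\F_Q\Bigl[\sum_{b\subset Q}V(x_b)-(r^3-C_1r^2)\,\sigma(F_Q)\Bigr]\ge-Cr^2 .
$$
\end{lem}

\pf Choose smooth functions $\chi_G$ of $F_Q$, indexed by the matrices $G$ with
entries in $r^{-1}{\mathbb Z}$, such that $\sum_G\chi_G^2=1$ and
$|F_Q-G|\le C/r$ on the support of $\chi_G$. The squares of their gradients
with respect to $F_Q$ can be made to sum to at most $Cr^2$. The squared
gradient of $F_Q$ with respect to the positions is at most $Cr^{-3}$. So the
IMS localization formula \cite{CFKS} gives
$K_Q\ge\sum_G\chi_GK_Q\chi_G-C$.

Let $S_G$ be a subgradient of $\sigma$ at $G$. Then $|S_G|\le C(1+|G|^3)$ and
$\varphi(S_G)=\sigma(G)-S_G:G$. On the support of $\chi_G$,
$$
\sigma(F_Q)\le\varphi(S_G)+S_G:F_Q+\frac Cr(1+|G|^3),\qquad
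\sigma(F_Q)+C_0\ge c(1+|G|^4)
$$
with some constant $C_0$. If $u$ is the potential in the lemma, it follows that
$K_Q+u+C_0C_1r^2\ge\sum_G\chi_GH_G\chi_G$, where
$$
H_G=K_Q+\sum_b[V(x_b)-S_Ge_b\cdot x_b]-r^3\varphi(S_G)+(cC_1-C)r^2(1+|G|^4).
$$
By \eqref{rate} and $|Q|=r^3-O(r^2)$, the free energy of $H_G$ is at least
$C_2r^2(1+|G|^4)$, where $C_2$ can be made as large as we wish by the choice of
$C_1$. This already proves the claim for $T=0$.

The map $\psi\mapsto(\chi_G\psi)_G$ is an isometry. For $T>0$, the min-max
principle therefore bounds the partition function of $K_Q+u+C_0C_1r^2$ by
$$
\sum_G\operatorname{Tr}e^{-H_G/T}\le\sum_Ge^{-C_2r^2(1+|G|^4)/T_0}
\le Cr^9e^{-C_2r^2/T_0}\le1
$$
for large $C_2$. \eop

\subsection{The layers}
This subsection concerns one fixed configuration. Let $m\ge12$, let $M\ge11$ be
an odd integer, and put $r_k=M^k$ for $k\ge0$. For a function $g$, let $g_k(z)$
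be the average of $g(z+j)$ over the $r_k^3$ integer vectors $j$ with
$|j|_\infty<r_k/2$. Then $g_{k+1}=A_kg_k$, where $A_k$ averages over the shifts
by $r_kj$ with $|j|_\infty<M/2$. These shifts are shorter than $r_{k+1}$. The
operator $A_k$ is symmetric and preserves affine functions. We put
$F_k=\nabla y_k$.

Let $D(z)$ be the distance from $z\in\Omega$ to the surface. We define
functions that vanish outside $\Omega$ by
$$
\Theta_0=1,\qquad
\Theta_k=\Bigl[1-\Bigl(\frac{mr_k}{D}\Bigr)^{3/2}\Bigr]_+\quad(k\ge1),
$$
$$
\theta_k=\Theta_k-\Theta_{k+1},\qquad\gamma_k=\Theta_k-A_k\Theta_{k+1}.
$$
The $\theta_k$ form a partition of unity on $\Omega$. At most $C\log\ell$ of
them are non-zero, and
\begin{equation}\label{layer}
\int\theta_k\le Cm\,r_{k+1}\ell^2 .
\end{equation}

Let $\beta_k=\frac14(mr_{k+1}/D)^{3/2}$ where $D\ge mr_{k+1}$, and $\beta_k=0$
elsewhere. Put $\eta=6/m$. Then
\begin{equation}\label{slow}
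r_{k+1}|\nabla\Theta_{k+1}|\le\eta\beta_k,\qquad
\beta_k(z)\le\theta_k(z')\quad\text{if }|z-z'|\le r_{k+1}.
\end{equation}
The first inequality is obtained by differentiation. The second holds because
$D(z')/D(z)\in[\frac12,2]$ if $\beta_k(z)\ne0$, and
$2^{-3/2}-(2/M)^{3/2}\ge\frac14$. It follows that $\sum_k\beta_k\le1$ and
\begin{equation}\label{compare}
(1-\eta)\theta_k\le\gamma_k\le(1+\eta)\theta_k .
\end{equation}
The symmetry of $A_k$ gives
$\int\Theta_kg_k=\int\gamma_kg_k+\int\Theta_{k+1}g_{k+1}$. Summing over $k$, we
obtain
\begin{equation}\label{cover}
\int_\Omega g=\sum_k\int\gamma_k\,g_k
\end{equation}
for every integrable $g$. Only the values of $g$ in $\Omega$ occur here.

We define the mean deformation and the coarse-grained excess of energy by
$$
\hat F=\frac1{|\Omega|}\int_\Omega\nabla y,\qquad
\E=\sum_k\int\gamma_k\,\sigma(F_k)-\lambda\int_\Omega\det\nabla y-w|\Omega| .
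$$

\begin{lem}\label{rigid}
One can choose $m$ and $C$ independently of $M$ such that, for every
configuration,
$$
N\delta^2+N\dist^2(\hat F,\W)+\sum_k\int\gamma_k\dist^4(F_k,\W)\le C\E .
$$
\end{lem}

\pf Consider the smoothed map
$$
\tilde y=\sum_k\theta_ky_k=y+\sum_k\Theta_{k+1}(y_{k+1}-y_k).
$$
It equals $y$ near the surface. Hence $\int\nabla\tilde y=\int\nabla y$ and
$\int\det\nabla\tilde y=\int\det\nabla y$. Its gradient is
$$
\nabla\tilde y=G+E,\qquad G=\sum_k\theta_kF_k,\qquad
E=\sum_k(y_{k+1}-y_k)\otimes\nabla\Theta_{k+1}.
$$
Let $\bar F\in\W$ be nearest to $\hat F$. For $s=2,3,4$, put
$$
Z_s=\Bigl(\sum_k\int\theta_k|F_k-\bar F|^s\Bigr)^{1/s}.
$$

We begin with the error $E$. Since $A_k$ preserves $z\mapsto\bar Fz$, we have
$|y_{k+1}-y_k|\le r_{k+1}\psi_k$, where $\psi_k(z)$ is the average of
$|F_k(z+\tau r_kj)-\bar F|$ over $\tau\in[0,1]$ and $|j|_\infty<M/2$. Jensen's
inequality and \eqref{slow} give
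$\int\beta_k\psi_k^s\le\int\theta_k|F_k-\bar F|^s$. As
$|E|\le\eta\sum_k\beta_k\psi_k$ and $\sum_k\beta_k\le1$, we conclude that
\begin{equation}\label{Esmall}
\|E\|_s\le\eta Z_s .
\end{equation}
On the support of $\Theta_{k+1}$ we have $\beta_k\ge c(r_{k+1}/\ell)^{3/2}$, so
that also
\begin{equation}\label{ysmall}
\|\tilde y-y\|_2\le C\ell Z_2\sum_{r_{k+1}\le C\ell}(r_{k+1}/\ell)^{1/4}
\le C\ell Z_2 .
\end{equation}

Next, let $\Pi(z)$ be given by \eqref{mix}. That inequality and \eqref{FJM}
yield
$$
Z_s\le C\Bigl(\int\Pi\Bigr)^{1/s}+\|E\|_s+\|\nabla\tilde y-\bar F\|_s
\le C\Bigl(\int\Pi\Bigr)^{1/s}+C\|E\|_s .
$$
For large $m$, the last term is absorbed by \eqref{Esmall}, and
\begin{equation}\label{Z}
Z_s^s\le C\int\Pi\qquad(s=2,3,4).
\end{equation}

It remains to compare $\int\Pi$ with $\E$. Put
\begin{align*}
\tilde\sigma(F)&=\sigma(F)-\sigma(\bar F)
-\lambda\operatorname{cof}\bar F:(F-\bar F),\\
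\Gamma(X)&=\det(\bar F+X)-\det\bar F-\operatorname{cof}\bar F:X .
\end{align*}
The matrix $\bar F$ minimizes $\sigma-\lambda\det$ and $\sigma$ is convex.
Therefore $\tilde\sigma\ge0$. The polynomial $\Gamma$ has only quadratic and
cubic terms. We apply \eqref{cover} to $g=1$ and to $g=\nabla y$. The constant
and linear terms in $\E$ then cancel exactly:
$$
\E=\sum_k\int\gamma_k\tilde\sigma(F_k)-\lambda\int\Gamma(G-\bar F+E).
$$
We also have $\sum_k\theta_k\tilde\sigma(F_k)=\Pi+\lambda\Gamma(G-\bar F)$ at
each point. With \eqref{compare}, this gives
$$
\E\ge(1-\eta)\int\Pi-\eta\lambda\int\Gamma(G-\bar F)
-\lambda\int[\Gamma(G-\bar F+E)-\Gamma(G-\bar F)].
$$
By H\"older's inequality, $\|G-\bar F\|_s\le Z_s$ and \eqref{Esmall}, the last
two terms are bounded in modulus by $C\eta(Z_2^2+Z_3^3)$. In view of \eqref{Z},
a large $m$ ensures
$$
\E\ge\frac12\int\Pi\ge c(Z_2^2+Z_4^4).
$$
No constant so far depends on $M$.

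The third term of the lemma is at most $2Z_4^4$, and the second is at most
$C\|\nabla\tilde y-\bar F\|_2^2\le CZ_2^2$. By the Poincar\'e inequality and
\eqref{ysmall}, $y$ lies within $C\ell Z_2$ of an affine map with gradient
$\bar F$ in $L^2(\Omega)$. For piecewise affine maps, this norm is equivalent
to the Euclidean norm of the values at the atoms. Hence
$N\delta^2\le CZ_2^2$. \eop

\subsection{The shape of the body}
We can now prove Theorem \ref{shape}. First, we bound $\F_0$ from above. Regard
$\Lambda$ as a torus $\TT$, take its Gibbs state for $F=\xi\one$, and shift
each $x_i$ by $q_i$. A periodic displacement does not change the total oriented
volume of the cells of a torus. By translation invariance, every cell thus has
the average volume $\xi^3$. Each bond enters \eqref{H} with a weight between
$\frac16$ and $1$, and $V\ge0$. So \eqref{rate} gives
\begin{equation}\label{upper}
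\F_0\le N\sigma_\TT(\xi\one)-\lambda\xi^3|\Omega|\le w|\Omega|+C\ell^2 .
\end{equation}

Let $\rho$ be any state. The quartic terms dominate the determinant, so that
\eqref{harm} and \eqref{upper} imply
\begin{equation}\label{apriori}
\sum_b\av{|x_b|^4}\le CN(1+\varepsilon^2).
\end{equation}
Both $\delta^2$ and $L_a^2/\ell^2$ are at most $C(1+N^{-1}\sum_b|x_b|^2)$.
Hence \eqref{main} holds if $\varepsilon\ge1$. Let $\varepsilon\le1$, and
complete $\rho$ by the packet for the centre of mass. By \eqref{apriori}, all
$\av{|x_i|^2}$ are bounded by a power of $\ell$, and the error in \eqref{var}
is $C\log\ell$.

Take $M>C_1$. Fix $k\ge1$ and a point $z$ inside a tetrahedron with
$\gamma_k(z)>0$, and write $r=r_k$. The points $z+j$, $|j|_\infty<r/2$, lie in
$r^3$ cells. Let $B_k(z)$ be the cube formed by the lowest corners of these
cells. The paths of the tetrahedra that contain the points consist of $3r^3$
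distinct bonds, which form a set ${\mathcal B}$. Then
$$
r^3F_k(z)=\sum_{b\in{\mathcal B}}x_b\otimes e_b,\qquad
r^3[W_0(\nabla y)]_k(z)=\sum_{b\in{\mathcal B}}V(x_b).
$$
Let $Q$ be $B_k(z)$ without its three lower faces. All bonds of $Q$ belong to
${\mathcal B}$. The remaining bonds form a set ${\mathcal B}'$ with $O(r^2)$
elements. By \eqref{shearer}, \eqref{var} and Lemma \ref{block},
$$
\K_{B_k(z)}+\sum_{b\subset Q}\av{V(x_b)}
\ge(r^3-C_1r^2)\av{\sigma(F_Q)}-Cr^2\log\ell .
$$
Here the $O(r^2)$ atoms outside $Q$ have been treated singly. With a
subgradient $S$ of $\sigma$ at $F_k(z)$, we have in each configuration
$$
r^3[\sigma(F_k)-\sigma(F_Q)]\le\sum_{b\in{\mathcal B}'}Se_b\cdot x_b
\le\sum_{b\in{\mathcal B}'}V(x_b)+Cr^2(1+|F_k|^4).
$$
We multiply this by $1-C_1/r$ and combine it with the preceding inequality.
Since $V\ge0$ and $r\ge M$, we obtain
\begin{equation}\label{local}
\frac{\K_{B_k(z)}}{r_k^3}+\av{[W_0(\nabla y)]_k}
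\ge\av{\sigma(F_k)}-\frac CM\av{\dist^4(F_k,\W)}-C_M\frac{\log\ell}{r_k},
\end{equation}
where only $C_M$ may depend on $M$. This holds also for $k=0$, when $B_0(z)$ is
one atom. Indeed, \eqref{growth} gives
$W_0(F)\ge\sigma(F)-M^{-1}\dist^4(F,\W)-C_M$.

We now multiply \eqref{local} by $\gamma_k(z)$, integrate and sum over $k$. By
\eqref{cover}, the spring terms add up to $\int W_0(\nabla y)$. The same
identity, applied to the indicator of a cell, shows that the sets $B_k(z)$ with
the weights $\gamma_k(z)r_k^{-3}dz$ cover the lowest corner of each cell with
total weight one. We add the $O(\ell^2)$ remaining atoms singly and apply
\eqref{shearer}. Lemma \ref{rigid} and \eqref{layer} then give
$$
\F(\rho)\ge w|\Omega|+\Bigl(1-\frac CM\Bigr)\av{\E}-C_M\ell^2(\log\ell)^2 .
$$
Fix $M\ge2C$ and subtract \eqref{upper}. We arrive at
$$
\av{\E}\le CN\varepsilon^2 .
$$
Since $L_a=\ell_a|\hat Fe_a|$, Lemma \ref{rigid} yields \eqref{main}.

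For \eqref{alldist}, let $R$ attain $\delta(x)$, and let $g$ be the
interpolation of $(x_i-Rq_i)/\ell$, regarded as a function on $\Omega/\ell$.
Then $\|g\|_2\le C\delta$, and \eqref{apriori} gives
$\av{\|g\|_{W^{1,4}}^2}\le C$. The Gagliardo--Nirenberg inequality
$\|g\|_\infty\le C\|g\|_2^{1/7}\|g\|_{W^{1,4}}^{6/7}$ and H\"older's inequality
show that $\av{\|g\|_\infty^2}\le C\varepsilon^{2/7}$. This completes the proof
of Theorem \ref{shape}.

The linear dependence of \eqref{main} on the excess of free energy cannot be
improved. For the springs \eqref{quartic}, dilate the Gibbs state by a factor
$1+\tau$ with $\ell^{-1/2}\log\ell\ll\tau\le1$. The entropy is unchanged and the
energy is a combination of four powers of $1+\tau$. Its derivative vanishes at
$\tau=0$, and this together with \eqref{apriori} bounds all four coefficients
by $CN$. The excess is thus $O(N\tau^2)$, while $\av{\delta^2}\ge c\tau^2$.

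\subsection{The rotation of the body}
Let $n(x)$ be the probability density of a state on the space of relative
configurations, and let $n(x)v(x)$, $v=(v_i)$, be its probability current. If
we add a vector potential ${\mathcal A}=({\mathcal A}_i)$ on this space, then
(v) and the variational principle give
$$
\F(\rho)-\F_0\ge\int n\sum_i\Bigl({\mathcal A}_i\cdot v_i
-\frac{|{\mathcal A}_i|^2}{2\mu}\Bigr).
$$
Letting ${\mathcal A}$ approach $\mu v$ in $L^2(n)$, we obtain
\begin{equation}\label{current}
\int n\|v\|^2\le\frac{2(\F(\rho)-\F_0)}{\mu N\ell^2}
\le\frac{C\varepsilon^2}{\ell^2}.
\end{equation}
Put ${\mathcal J}(x)=\mu\sum_ix_i\times v_i$. If
$\rho=\sum_j|\phi_j\rangle\langle\phi_j|$, then
$n({\mathcal J}-J_0)=\sum_j\operatorname{Re}\bar\phi_j(J-J_0)\phi_j$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{angular}
\int n|{\mathcal J}-J_0|^2\le(\Delta J)^2 .
\end{equation}
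Both $\varepsilon$ and $\Delta J$ are constants of motion. Hence \eqref{main},
\eqref{current} and \eqref{angular} hold at all times.

We define the orientation $R_x$ as the rotation that attains $\delta(x)$. This
is the frame introduced by Eckart \cite{Eckart} for molecules. It depends only
on the orthogonal projection of $x$ to the nine-dimensional space of the
configurations $Fq$, where $\|Fq\|$ is comparable to $|F|$ uniformly in $\ell$.
So there is $\delta_0>0$, independent of $\ell$, such that $R_x$ is unique and
smooth for $\delta(x)<3\delta_0$, with bounded first and second derivatives in
the norm $\|\cdot\|$.

At the point $R_xq$, the differential of the nearest-point map is the
orthogonal projection to the rigid velocities $\omega\times R_xq$. The
projection of $v$ has
$$
\omega=R_xI^{-1}R_x^T\,\mu\sum_iR_xq_i\times v_i .
$$
At $x$, the differential differs from this one by $O(\delta)$. Moreover,
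$\mu\sum_iR_xq_i\times v_i$ differs from ${\mathcal J}$ by at most
$\mu N\ell^2\delta\|v\|$, and $|I^{-1}|\le C/(N\ell^2)$. If $Y(R)$ denotes the
right side of \eqref{euler}, it follows that
\begin{equation}\label{drift}
|v\cdot\nabla R_x-Y(R_x)|
\le C\Bigl(\frac{|{\mathcal J}-J_0|}{N\ell^2}+\delta\|v\|\Bigr).
\end{equation}

Consider the bounded Lipschitz function
$$
\Phi(x,t)=\min\bigl\{1,\ |R_x-R(t)|+(\delta(x)/\delta_0-1)_+\bigr\},
$$
which is set equal to one for $\delta\ge2\delta_0$. It satisfies
\begin{equation}\label{equiv}
c\,\Phi\le\|x-R(t)q\|\le\delta+C\Phi .
\end{equation}
The field $Y$ has a Lipschitz constant $C\omega_0$. The derivative of
$(\delta/\delta_0-1)_+$ along $v$ is at most $\delta\|v\|/\delta_0^2$. Thus,
\eqref{drift} gives almost everywhere
$$
(\partial_t+v\cdot\nabla)\Phi
\le C\Bigl(\omega_0\Phi+\frac{|{\mathcal J}-J_0|}{N\ell^2}+\delta\|v\|\Bigr).
$$
For states of finite energy, the continuity equation can be tested with bounded
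Lipschitz functions. The Cauchy--Schwarz inequality, together with
\eqref{main}, \eqref{current} and \eqref{angular}, now yields
$$
\frac d{dt}\av{\Phi}_t\le C\Bigl(\omega_0\av{\Phi}_t
+\frac{\Delta J}{N\ell^2}+\frac{\varepsilon^2}{\ell}\Bigr).
$$
Gronwall's lemma and \eqref{equiv} prove \eqref{motion}.

\subsection{The preparation of a spinning body}
It remains to construct the state for \eqref{motion2}. We start from the Gibbs
state $\rho_T$, select an orientation and give the body a spin.

First, we show that $\av{|J|^2}\le CN\ell^2$ in $\rho_T$. For $T=0$, the ground
state is unique and positive, so that $J=0$. For $T>0$, condition $\rho_T$ on
$J_3\ge j>0$, an event of some probability $\pi_j$. As $J_3$ commutes with $H$,
the new state has the excess of free energy $\Delta=-T\log\pi_j$. In it,
\eqref{main} gives $\av{\|x\|^2}\le C(1+\Delta/N)$. With \eqref{current}, we
find
$$
j^2\le\Bigl(\int n{\mathcal J}_3\Bigr)^2\le C\ell^2(N+\Delta)\Delta
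\le CN\ell^2(1+\Delta)^2 .
$$
Hence $\pi_j$ decays exponentially in $j/(\ell\sqrt N)$. The claim follows by
rotation invariance.

Next, put $\vartheta=C\ell^{-1/2}\log\ell$. By Theorem \ref{shape}, we can
choose $C$ so that $\delta\le\vartheta/2$ has probability at least $\frac12$ in
$\rho_T$. Take functions $\chi_1,\chi_2\ge0$ of $\|x-R(0)q\|$ with Lipschitz
constants $C/\vartheta$ and $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ up to
$\vartheta$ and $\chi_1=0$ beyond $2\vartheta$. Put
$w_j=\av{\chi_j^2}$ and $\rho_j=\chi_j\rho_T\chi_j/w_j$. The set
$\delta\le\vartheta/2$ is covered by $C\vartheta^{-3}$ rotated copies of the
ball $\|x-R(0)q\|\le\vartheta$. Therefore
$w_1\ge c\vartheta^3\ge c\ell^{-3/2}$.

The map $\rho\mapsto\sum_j\chi_j\rho\chi_j$ preserves the trace and the
identity, so it does not decrease the entropy. Thus,
$\Ent(\rho_T)\le\sum_jw_j\Ent(\rho_j)+\log2$. By the localization formula, the
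map raises the energy by at most $C/(N\ell^2\vartheta^2)\le C$. Since
$\F(\rho_2)\ge\F_0$, and since $J$ generates rotations, we obtain in the state
$\rho_1$
$$
\F(\rho_1)-\F_0\le\frac C{w_1}\le C\ell^{3/2},\qquad
\av{|J|^2}\le\frac{C(N\ell^2+\vartheta^{-2})}{w_1}\le C\ell^{13/2}.
$$

Finally, let $\omega=R(0)I^{-1}R(0)^TJ_0$, and apply to $\rho_1$ the unitary
operator
$$
\exp\Bigl(\frac{\mathrm i\mu}{\hbar}\sum_i(\omega\times R(0)q_i)\cdot x_i\Bigr).
$$
It changes neither the entropy nor the distribution of positions. The state
$\rho_1$ has a real kernel and carries no current, so the energy grows by
exactly $\omega\cdot J_0/2\le CN\nu^2$. The angular momentum is shifted by
$\mu\sum_ix_i\times(\omega\times R(0)q_i)$, which equals
$J_0+O(\vartheta|J_0|)$ on the support of $\chi_1$. For
$\ell^{-1/3}\le\nu\le1$, the resulting state therefore has
$$
\varepsilon\le C\nu,\qquad\av{\|x-R(0)q\|}\le C\nu,\qquad
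\frac{\Delta J}{N\ell^2}\le C\Bigl(\ell^{-7/4}+\frac{\vartheta\nu}{\ell}\Bigr)
\le\frac{C\nu^2}{\ell}.
$$
Substituting these bounds and $\omega_0=\nu/\ell$ into \eqref{motion}, we obtain
\eqref{motion2}. This completes the proof of Theorem \ref{top}.

\begin{thebibliography}{99}
\bibitem{HT}P.~H\'aj\'{\i}\v{c}ek and J.~Tolar, {\it Intrinsic and extrinsic
properties of quantum systems}, arXiv:0802.0750; see also arXiv:0806.4437.
\bibitem{BL}H.~J.~Brascamp and E.~H.~Lieb, J.\ Funct.\ Anal.\ {\bf 22} (1976)
366.
\bibitem{H1}P.~H\'aj\'{\i}\v{c}ek, {\it Quantum models of classical mechanics:
maximum entropy packets}, arXiv:0901.0436.
\bibitem{H2}P.~H\'aj\'{\i}\v{c}ek, {\it Quantum models of classical systems},
arXiv:1412.3971.
\bibitem{HMR}M.~Heydenreich, F.~Merkl and S.~W.~W.~Rolles, {\it Spontaneous
breaking of rotational symmetry in the presence of defects}, arXiv:1308.3959.
\bibitem{Aumann}S.~Aumann, {\it Spontaneous breaking of rotational symmetry
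with arbitrary defects and a rigidity estimate}, arXiv:1408.5375.
\bibitem{FJM}G.~Friesecke, R.~D.~James and S.~M\"uller, Comm.\ Pure Appl.\
Math.\ {\bf 55} (2002) 1461.
\bibitem{KL}R.~Koteck\'y and S.~Luckhaus, {\it Nonlinear elastic free energies
and gradient Young-Gibbs measures}, arXiv:1206.6009.
\bibitem{ABKM}S.~Adams, S.~Buchholz, R.~Koteck\'y and S.~M\"uller, {\it
Cauchy-Born rule from microscopic models with non-convex potentials},
arXiv:1910.13564.
\bibitem{BR}S.~D.~Bartlett and D.~J.~Rowe, {\it Classical dynamics as
constrained quantum dynamics}, arXiv:quant-ph/0208168.
\bibitem{free}P.~Espa\~nol, M.~Thachuk and J.~A.~de~la~Torre, {\it The role of
thermal fluctuations in the motion of a free body}, arXiv:2303.15295.
\bibitem{NY}B.~Nachtergaele and H.-T.~Yau, {\it Derivation of the Euler
equations from many-body quantum mechanics}, arXiv:math-ph/0210036.
\bibitem{Ball}J.~M.~Ball, Arch.\ Rational Mech.\ Anal.\ {\bf 63} (1977) 337.
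\bibitem{FT}G.~Friesecke and F.~Theil, J.\ Nonlinear Sci.\ {\bf 12} (2002) 445.
\bibitem{CDKM}S.~Conti, G.~Dolzmann, B.~Kirchheim and S.~M\"uller, J.\ Eur.\
Math.\ Soc.\ {\bf 8} (2006) 515.
\bibitem{Yau}H.-T.~Yau, Lett.\ Math.\ Phys.\ {\bf 22} (1991) 63.
\bibitem{LR}E.~H.~Lieb and M.~B.~Ruskai, J.\ Math.\ Phys.\ {\bf 14} (1973)
1938.
\bibitem{Simon}B.~Simon, {\it Functional Integration and Quantum Physics},
Academic Press, New York, 1979.
\bibitem{Prekopa}A.~Pr\'ekopa, Acta Sci.\ Math.\ (Szeged) {\bf 34} (1973) 335.
\bibitem{CS}S.~Conti and B.~Schweizer, Comm.\ Pure Appl.\ Math.\ {\bf 59}
(2006) 830.
\bibitem{FS}T.~Funaki and H.~Spohn, Commun.\ Math.\ Phys.\ {\bf 185} (1997) 1.
\bibitem{Dario}P.~Dario, {\it Quantitative homogenization of the disordered
$\nabla\phi$ model}, arXiv:1810.06428.
\bibitem{AD}S.~Armstrong and P.~Dario, {\it Quantitative hydrodynamic limits of
the Langevin dynamics for gradient interface models}, arXiv:2203.14926.
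\bibitem{CFKS}H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, {\it
Schr\"odinger Operators}, Springer, Berlin, 1987.
\bibitem{Eckart}C.~Eckart, Phys.\ Rev.\ {\bf 47} (1935) 552.
\end{thebibliography}
\end{document}
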